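\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\ddd}{{\rm d}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\bigskip\noindent}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large The Smallest Log Canonical Thresholds of Projective Hypersurfaces}
\bigskip\bigskip
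{\narrower\small\noindent
{\bf Abstract.} A hypersurface of degree $d>n$ in $\PP^n$ with isolated singularities has log canonical threshold at least $n/d$, with equality only for cones. We determine, in every dimension, all the thresholds below $n/d+1/d^2$ and the hypersurfaces attaining them. In particular, the optimal gap above $n/d$ is $(d-2)/(d(d-1)^2)$. The same list gives the smallest $\alpha$-invariants of smooth hypersurfaces. The proof passes to a homogeneous valuation and then lowers the dimension by two.\par}

\sect{Introduction}
Let $X=\{F=0\}\subset\PP^n$ be a complex hypersurface of degree $d$ with at most isolated singularities. We denote by $\lct(F)$ the log canonical threshold of the pair $(\PP^n,X)$. If $d\les n$, this is equal to $1$. If $d>n$, then
$$\lct(F)\ges n/d,\leqno(1)$$
and equality holds exactly when $X$ is a cone. These results are due to Cheltsov and Park \cite{CP} and to de Fernex, Ein and Musta\c t\u a \cite{dFEM}.

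This leaves the problem of finding how close to $n/d$ the threshold can be when $X$ is not a cone, and which values come next. For plane curves, Cheltsov \cite{Ch2} found the five smallest values, the second being $(2d-3)/(d-1)^2$. For hyperplane sections of smooth quartic threefolds, the list in \cite{CPW} begins with $3/4$, $29/36$, $22/27$. See also \cite{LZ} for related questions in connection with K-stability. We solve the problem in all dimensions, up to the value $n/d+1/d^2$.

Fix $d\ges3$, and set
$$\la_k(n):=\frac nd+\frac1{d^2}\Bigl(1-\frac1{(d-1)^{2k}}\Bigr)\quad(k\ges0),\qquad
\la_\infty(n):=\frac nd+\frac1{d^2}.\leqno(2)$$
We define the {\it type} of a form $F$ of degree $d$ at a point $P\in\PP^n$ recursively. We say that $F$ has type $0$ at $P$ if it does not involve $x_0$ in coordinates with $P=(1:0:\dots:0)$. We say that it has type $k\ges1$ at $P$ if $n\ges2$ and, for some choice of such coordinates,
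$$F=x_0x_1^{d-1}+F_\infty(x_1,\dots,x_n),\leqno(3)$$
where the form
$$F':=F_\infty(0,x_2,\dots,x_n)\leqno(4)$$
has type $k-1$ at some point of $\PP^{n-2}$. For $n=0$, type $0$ means $F=0$. In that dimension we put $\lct(0):=0$, and $\lct(F):=1$ for $F\ne0$.

\hd{Theorem 1.} {\it Assume that $X$ has at most isolated singularities and $d\ges\max(3,n+1)$. Then $\lct(F)<\la_\infty(n)$ if and only if $F$ has type $k$ at some point for some $k$. In that case
$$\lct(F)=\la_k(n).\leqno(5)$$
The integers $k$ which occur are exactly those with $0\les k\les n/2$.}

\medskip
In particular, if $n\ges2$ and $X$ is not a cone, we get the optimal bound
$$\lct(F)\ges\frac nd+\frac{d-2}{d(d-1)^2}.\leqno(6)$$
The list of values extends to hypersurfaces with arbitrary singularities, see Remark~2.1.

For a smooth hypersurface $Y\subset\PP^{n+1}$ with hyperplane class $H$, Tian's invariant \cite{Ti} can be defined by
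$$\alpha(Y):=\inf\{\lct(Y,D)\mid D\ges0,\ D\sim_\Q H\}.\leqno(7)$$
It is known that $\alpha(Y)\ges n/d$ when $d=\deg Y>n$, see \cite{Ch1}, \cite{dFEM}. In general the infimum is not computed by hyperplane sections, see \cite{ACS}. We show that it is in the range of Theorem~1.

\hd{Theorem 2.} {\it Let $n\ges3$ and $d\ges n+1$. The values smaller than $\la_\infty(n)$ taken by $\alpha(Y)$, for smooth hypersurfaces $Y\subset\PP^{n+1}$ of degree $d$, are exactly the $\la_k(n)$ with $0\les k\les n/2$. We have $\alpha(Y)=\la_k(n)$ if and only if $k$ is the smallest type occurring among the hyperplane sections of $Y$.}

\medskip
For instance, the $\alpha$-invariants of smooth quintic fourfolds below $21/25$ are $4/5$, $67/80$ and $215/256$. For surfaces we refer to \cite{Ch2}.

Nadel vanishing, Pukhlikov's multiplicity bound and general projections are used below as in \cite{Ch1}, \cite{dFEM}, \cite{Pu}. The main new step is Proposition~2.1, which shows that a threshold below $\la_\infty(n)$ is computed by a valuation invariant under dilations. Such a valuation is controlled by a pair on the hyperplane at infinity. This forces the shape (3) and the recursion
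$$\lct(F)=\Phi(\lct(F'))\quad\text{with}\quad\Phi(t):=\frac{n(d-2)+1+t}{(d-1)^2}.\leqno(8)$$
We do not treat the analogous question for minimal exponents when $d\les n$.

Section~1 contains the estimates for pairs and the specialization to the cone. Section~2 derives the two theorems from them, and ends with examples realizing all the values.

\sect{1. Log canonical pairs and specialization to the cone}
This section prepares the inequalities between log discrepancies and orders of vanishing needed later.

\hd{1.1. Valuations and multiplier ideals.}
By a {\it valuation} on a smooth variety $M$ we mean a positive rational multiple of a divisorial valuation, or the trivial one. Its log discrepancy is denoted by $A(v)$. For an effective $\Q$-divisor $\De$, the pair $(M,\De)$ is log canonical (lc) if $A(v)\ges v(\De)$ for all $v$. The multiplier ideal $\J(\De)$ consists locally of the functions $h$ with $v(h)+A(v)>v(\De)$ for all non-trivial $v$. Its zero set is the {\it non-klt locus}. We use the following facts, see \cite{Ko}, \cite[Ch.\,9]{La}.

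\smallskip\noindent
(a) If $\mult_P\De\les1$, then $(M,\De)$ is lc near $P$.

\smallskip\noindent
(b) (Inversion of adjunction.) Let $S$ be a smooth divisor having no component in common with $\De$. If $(S,\De|_S)$ is lc near $P\in S$, then $(M,S+\De)$ is lc near $P$.

\smallskip\noindent
(c) (Nadel vanishing.) On $\PP^n$ we have $H^1(\PP^n,\J(\De)\otimes\OO(l))=0$ for every integer $l>\deg\De-n-1$.

\smallskip
By (c), the sections of $\OO(l)$ surject onto those of $\OO(l)\otimes\OO/\J(\De)$. Taking $l=-1$ and $l=0$, we get the following for $n\ges1$.

\smallskip\noindent
(d) If $P$ is an isolated point of the non-klt locus of $(\PP^n,\De)$, then $\deg\De\ges n$. If moreover $\deg\De<n+1$, then $\J(\De)$ is the ideal sheaf $\m_P$ of $P$.

\hd{Lemma 1.1.} {\it Let $\De$ be an effective $\Q$-divisor of degree $d\ges n+1$ on $\PP^n$ such that $(\PP^n,\De)$ is lc on a punctured neighborhood of $P$. Write $\lct_P(\PP^n,\De)=(n+\ep)/d$, and assume $\ep<1$. Then $\ep\ges0$, and the global threshold of $\De$ is equal to the one at $P$. If $v$ computes it and $v(\De)=1$, then $v$ is centered at $P$, and
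$$v(\m_P)\ges\frac{1-\ep}d,\qquad\mult_P\De\ges\frac d{1+n\ep}.\leqno(1.1.1)$$}

\pf Put $c:=(n+\ep)/d$. For rational $s$ with $c\les s<(n+1)/d$, we have $s<1$. So $P$ is an isolated point of the non-klt locus of $s\De$. By (d) we get $\ep\ges0$ and $\J(s\De)=\m_P$. This proves the assertions on the global threshold and on the center. It also gives $w+c>s$, where $w:=v(\m_P)$. Letting $s$ tend to $(n+1)/d$, we obtain the first inequality.

Let $m:=\mult_P\De$. On the blow-up of $P$, let $E$ be the exceptional divisor and $\widetilde\De$ the strict transform. The divisor $\frac1m\widetilde\De|_E$ has degree $1$ on $E=\PP^{n-1}$ (and is zero if $n=1$). Hence the pair with boundary $E+\frac1m\widetilde\De$ is lc near $E$ by (a) and (b). Evaluating at $v$ gives $c-nw\ges(1-mw)/m$. Therefore
$$1/m\les c-(n-1)w\les(1+n\ep)/d.\eqno\square$$

\hd{1.2. Divisors on smooth hypersurfaces.}
Let $Y\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ges n+1$, with $n\ges1$. Let $D=\frac1eG|_Y$, where $G$ is a hypersurface of degree $e$ not containing $Y$. Pukhlikov's lemma says that $\mult_CD\les1$ for every irreducible curve $C\subset Y$, see \cite{Pu} and also \cite{dFEM}. By (a) it follows that
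$$(Y,D)\ \text{is lc outside a finite set}.\leqno(1.2.1)$$

\hd{Proposition 1.2.} {\it For $P\in{\rm Supp}\,D$, write $\lct_P(Y,D)=(n+\ep)/d$. Then $\ep\ges0$. If $\ep<1$, then $\mult_PD\ges d/(1+n\ep)$.}

\pf Let $\pi:Y\to\PP^n$ be the projection from a general point. The line joining this point to $P$ is transversal to $Y$, and meets the support of $D$ only at $P$. So the germ of $(\PP^n,\pi_*D)$ at $\pi(P)$ is analytically isomorphic to that of $(Y,D)$ at $P$. Since $\deg\pi_*D=d$, we can apply Lemma~1.1 by (1.2.1). \hfill$\square$

\hd{Remark 1.2.} Let $G$ be a hyperplane. Then $Y\cap G$ has at most isolated singularities, since the Gauss map of $Y$ is finite. Moreover
$$\lct_P(Y,Y\cap G)=\lct_P(G,Y\cap G).\leqno(1.2.2)$$
Indeed, a general projection identifies the germs $(Y,P)$ and $(G,P)$, and this identification is the identity on the scheme $Y\cap G$.

\hd{1.3. Pairs at infinity.}
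Assume now $n\ges2$ and $d\ges n+1$, and let $S\subset\PP^{n-1}$ be a smooth hypersurface of degree $d$. For a nonzero form $g$ of degree $e\in[1,d-1]$ with divisor $G$, put
$$\La(g):=\bigl\{(a,\be)\in\Q_{\ges0}^2\ \big|\ (\PP^{n-1},\,aS+\tfrac\be eG)\ \text{is lc}\bigr\}.$$
This is a convex set. Let $\la:=(n-2)/d$.

\hd{Proposition 1.3.} {\it For rational $a\in[\la,1]$, set
$$\be_0:=1+\la-a,\qquad\be_1:=\be_0+(1-a)\frac{d-1}d.\leqno(1.3.1)$$

\noindent{\rm(i)} We have $(a,\be_0)\in\La(g)$.

\smallskip\noindent{\rm(ii)} If $g$ is reduced and $e\ges2$, then $(a,\be_1)\in\La(g)$.

\smallskip\noindent{\rm(iii)} Let $e=1$, and let $c'$ be the threshold of the restriction to $G$ of the equation of $S$. Then $(b,1+t-b)\in\La(g)$ for all rational $t,b$ with $0\les t\les c'$ and $t\les b\les1$.}

\pf For $n=2$ we only have to check that the coefficients of a divisor on $\PP^1$ are at most $1$. We have $a+\be_0=1$ and $a+\be_1/2\les1$, which give (i) and (ii). In (iii), either $G\subset S$ and $t=0$, or $G$ is disjoint from $S$.

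Assume $n\ges3$. Then $S$ is irreducible and is not contained in $G$. By Proposition~1.2 applied to $S$, together with (a) and (b), we have $(1,\la)\in\La(g)$.

Call $(a,\be)$ {\it admissible} if the corresponding pair is lc outside a finite set. The admissible points form a convex set, which is stable under decreasing the coordinates. It contains $(1,1)$ by (1.2.1), (a) and (b). We claim that
$$(a,\be)\ \text{admissible and}\ ad+\be\les n-1\ \Longrightarrow\ (a,\be)\in\La(g).\leqno(1.3.2)$$
Indeed, multiply the boundary by any positive rational number smaller than $1$. The non-klt locus is then finite, hence empty by (d).

By (1.3.2) we have $(\la,1)\in\La(g)$. The segment from this point to $(1,\la)$ gives (i).

In case (ii) we have $(0,2)\in\La(g)$. To see this at a given point, restrict to a general plane through it and use (b). The restriction of $G$ is a reduced plane curve of degree $e$, whose threshold is at least $2/e$ by (d). Hence $(a',2-a')$ is admissible for $a':=(n-3)/(d-1)$, and it belongs to $\La(g)$ by (1.3.2). We have $a'\les\la$ and $(1-\la)/(1-a')=(d-1)/d$. So the segment from $(a',2-a')$ to $(1,\la)$ contains $(a,\be_1)$.

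In case (iii), both $(1,t)$ and $(t,1)$ belong to $\La(g)$. This follows from (b), applied to $S$ and to $G$ respectively, together with (1.2.2). We conclude by convexity. \hfill$\square$

\hd{1.4. Specialization to the cone.}
Let $f=\sum_{j=1}^df_j$ be a polynomial on $\C^n$, with $f_j$ homogeneous of degree $j$. Assume that $S:=\{f_d=0\}\subset\PP^{n-1}$ is smooth. We keep the notation of 1.3.

\hd{Proposition 1.4.} {\it Let $(a,\be)\in\La(g)$ with $ad+\be\les n$. Then every valuation $v$ centered at $0$ satisfies
$$A(v)\ges a\,v(f)+\be\,v(g)/e.\leqno(1.4.1)$$
In particular, if $v(f)=1$ and $A(v)=(n+\ep)/d$, then
$$\ep\ges\frac{d-2}{d-1}\Bigl(\frac{d\,v(g)}e-1\Bigr).\leqno(1.4.2)$$}

\pf On $\C^n\times\C$ consider the divisor
$$a\,{\rm div}\Bigl(\sum_jt^{d-j}f_j\Bigr)+\frac\be e\,{\rm div}(g).$$
Its restriction to $t=0$ is the cone over an lc pair of degree at most $n$. This cone is lc, as one sees by blowing up the origin. By (b) the total pair is lc near $(0,t)$ for small $t\ne0$. Since $\sum_jt^{d-j}f_j(x)=t^df(x/t)$, it is there the product of a disk with $(\C^n,\,a\,{\rm div}(f)+\frac\be e{\rm div}(g))$. This gives (1.4.1).

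For (1.4.2), take $\be=(d-2)/(d-1)$ and $a=(n-\be)/d$. Then $a\in[\la,1]$ and $a+\be=1+\la$, so Proposition~1.3\,(i) applies. \hfill$\square$

\medskip
We next specialize valuations. Let $u$ be a valuation on $\PP^{n-1}$, and $w$ a positive rational number. For a form $h$, we write $u(h)$ for the value of $u$ on its divisor. Define the {\it homogeneous valuation} $v_{w,u}$ on $\C^n$ by
$$v_{w,u}\Bigl(\sum_jh_j\Bigr):=\min_j\,\bigl(jw+u(h_j)\bigr),$$
where $h_j$ is homogeneous of degree $j$. Pull back the total space of $\OO(-1)$ to a smooth model of $\PP^{n-1}$ on which the divisor of $u$ appears. Then $v_{w,u}$ is monomial with respect to the zero section and the preimage of that divisor. (If $u$ is trivial, there is only the zero section.) Hence
$$A(v_{w,u})=nw+A(u).\leqno(1.4.3)$$

Let $v$ be any valuation centered at $0$. Put $w:=v(\m_0)$, and let $u$ be the restriction of $v$ to $\C(\PP^{n-1})$. It is again a valuation in our sense, see for instance \cite[Lemma~4.1]{BHJ}. Set $v^h:=v_{w,u}$. Choose a coordinate $z$ with $v(z)=w$. Then $u(h)=v(h/z^j)$ for any form $h$ of degree $j$. So $v$ and $v^h$ agree on homogeneous rational functions. Let $\theta$ denote the Euler vector field.

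\hd{Lemma 1.4.} {\it We have $A(v)-A(v^h)\ges\max\bigl(0,\,v(f)-v(\theta f)\bigr)$.}

\pf For a rational $n$-form $\eta=h\,\ddd x_1\wedge\dots\wedge\ddd x_n$, put $A_v(\eta):=v(h)+A(v)$. A wedge product of forms $\ddd h_i/h_i$ has at most a simple pole along any divisor. Therefore $A_v\ges0$ on such a product.

Choose $y_1,\dots,y_{n-1}\in\C(\PP^{n-1})$ such that $\omega:=\bigwedge_i\ddd y_i/y_i$ has a simple pole along the divisor of $u$. One can take a local equation of this divisor together with lifts of a transcendence basis of its function field. If $u$ is trivial, take any transcendence basis. Put $\eta:=\frac{\ddd z}z\wedge\omega$. The monomial description of $v^h$ gives $A_{v^h}(\eta)=0$. The coefficient of $\eta$ is homogeneous, so
$$A(v)-A(v^h)=A_v(\eta)\ges0.$$
Finally, $\frac{\ddd f}f\wedge\omega=\frac{\theta f}f\,\eta$, which gives $v(\theta f)-v(f)+A_v(\eta)\ges0$. \hfill$\square$

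\sect{2. Proofs of the main theorems}
We now combine the estimates of Section~1, and then show that all the listed values occur.

\hd{2.1. Proof of Theorem 1.}
We fix $d$ and argue by induction on $n$. The case $n=0$ holds by convention. For $n=1$ the threshold is the inverse of the largest multiplicity of a root, and $1/(d-1)>\la_\infty(1)$. So we assume $n\ges2$. The function $\Phi$ in (8) is increasing, and a direct calculation gives
$$\Phi(\la_{k-1}(n-2))=\la_k(n),\qquad\Phi(\la_\infty(n-2))=\la_\infty(n).\leqno(2.1.1)$$

Assume first that $c:=\lct(F)<\la_\infty(n)$. Choose coordinates such that the threshold is attained at $P=(1:0:\dots:0)$ and the hyperplane $\{x_0=0\}$ is general. Write
$$f:=F(1,x_1,\dots,x_n)=\sum_{j=1}^df_j.$$
Then $S=\{f_d=0\}$ is smooth, because $X$ has isolated singularities. By Lemma~1.1 there is a valuation $v$ centered at $P$ with
$$v(f)=1,\qquad A(v)=c=\frac{n+\ep}d,\qquad0\les\ep<\frac1d.\leqno(2.1.2)$$
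Proposition~2.1 below shows that
$$v(f_j)\ges1\quad\text{for all }j.\leqno(2.1.3)$$

If $f_j\ne0$ for some $j\les d-2$, then (1.4.2) for $g=f_j$ gives $\ep\ges2/(d-1)$. This contradicts (2.1.2). Hence $f=f_{d-1}+f_d$. If $f_{d-1}=0$, then $F$ has type $0$ at $P$, and $c=n/d$.

Assume $f_{d-1}\ne0$. If it were not a power of a linear form, then Lemma~2.1a below, (1.4.1) and (2.1.3) would give
$$c\ges\Bigl(\frac nd-\frac{d-1}{d^2}\Bigr)+\frac1d=\la_\infty(n).$$
So we may assume $f_{d-1}=x_1^{d-1}$. This is the shape (3), with $F_\infty=f_d$.

Let $c':=\lct(F')$ and $t:=\min(c',\la_\infty(n-2))$. Put
$$a:=\frac{n-1-t}{d-1},\qquad\be:=1+t-a.$$
Then $ad+\be=n$. We also have $t\les a\les1$, since $dt\les n-1$. By Proposition~1.3\,(iii), the point $(a,\be)$ belongs to $\La(x_1)$. As $v(x_1)\ges1/(d-1)$ by (2.1.3), the inequality (1.4.1) yields
$$c\ges a+\frac\be{d-1}=\Phi(t).\leqno(2.1.4)$$
Comparing with (2.1.1), we find $t<\la_\infty(n-2)$, and hence $t=c'$. Lemma~2.1b below gives the opposite inequality, so that $c=\Phi(c')$. The hypersurface defined by $F'$ has at most isolated singularities by Remark~1.2. By the inductive hypothesis, $F'$ has type $k-1$ at some point for some $k\ges1$, and $c'=\la_{k-1}(n-2)$. Thus $F$ has type $k$ at $P$, and $c=\la_k(n)$.

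Conversely, assume that $F$ has type $k$ at $P$. If $k=0$, then $X$ is a cone over a smooth hypersurface, and $\lct(F)=n/d$. Let $k\ges1$. Adding a general linear form in $x_1,\dots,x_n$ to $x_0$ preserves the shape (3) and does not change $F'$. So we may assume that $\{F_\infty=0\}$ is smooth. The inductive hypothesis gives $\lct(F')=\la_{k-1}(n-2)$. By Lemma~2.1b the threshold at $P$ is at most $\la_k(n)$, and by Lemma~1.1 it is equal to $\lct(F)$. The first part of the proof now applies in these coordinates, and gives (5).

The inequality $2k\les n$ is clear from the definition of type. Every such $k$ occurs by Example~2.3 below. \hfill$\square$

\hd{Proposition 2.1.} {\it Under the assumption {\rm(2.1.2)}, we have $v(f_j)\ges1$ for all $j$. Consequently the homogeneous valuation $v^h$ also computes the threshold.}

\pf Put $\mu:=v^h(f)=\min_jv(f_j)$, and suppose $\mu<1$. Since $v(f)=1$, the minimum is attained for at least two indices. Let $i$ be the smallest of them and $j$ the largest.

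Suppose first that $j=i+1$. In the sum
$$\theta f-if=\sum_l(l-i)f_l,$$
exactly one term has value $\mu$, and the others have larger values. Hence $v(\theta f)=\mu$. By Lemma~1.4 and the definition of the threshold,
$$c=A(v)\ges A(v^h)+1-\mu\ges c\mu+1-\mu.$$
This forces $c\ges1$, whereas $c<\la_\infty(n)<1$.

Therefore $i\les j-2$. Using $j\les d$ and (1.1.1), we get
$$\frac{v(f_i)}i=\frac{v(f_j)}i\ges\frac j{j-2}\,v(\m_P)\ges\frac d{d-2}\,v(\m_P)\ges\frac{1-\ep}{d-2}.$$
Now (1.4.2) for $g=f_i$ gives $(d-1)\ep\ges2-d\ep$, that is, $\ep\ges2/(2d-1)$. This contradicts $\ep<1/d$.

So $\mu=1$. The last assertion follows, since $A(v^h)\les A(v)$ by Lemma~1.4. \hfill$\square$

\hd{Lemma 2.1a.} {\it Let $g$ be a nonzero form of degree $d-1$ which is not a power of a linear form. Put $\be:=(d-1)/d$ and $a:=(n-\be)/d$. Then $(a,\be)\in\La(g)$.}

\pf We have $a\ges\la$, and $1-a\ges1/d$ since $n\les d-1$. The numbers in (1.3.1) satisfy
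$$\be_0=\be-\frac1{d^2},\qquad\be_1=\be_0+(1-a)\be\ges\Bigl(1+\frac1d\Bigr)\be_0.\leqno(2.1.5)$$
The form $g$ has a reduced factor $g_1$ of degree $e\ges2$, namely a non-linear irreducible factor or a product of two non-proportional linear factors.

Let $u$ be a valuation on $\PP^{n-1}$, and put $B:=A(u)-a\,u(S)\ges0$. We apply Proposition~1.3\,(ii) to $g_1$, and (i) to $g/g_1$ if it is not constant. This gives
$$u(g)\les\Bigl(\frac e{\be_1}+\frac{d-1-e}{\be_0}\Bigr)B\les\Bigl(\frac{2\be_0}{\be_1}+d-3\Bigr)\frac B{\be_0}.$$
By (2.1.5) we have
$$\frac{2\be_0}{\be_1}+d-3\les d-1-\frac2{d+1}\les d-1-\frac1d=d\be_0.$$
Hence $u(g)\les dB$. This is the required inequality, since $\be/(d-1)=1/d$. \hfill$\square$

\hd{Lemma 2.1b.} {\it Let $F$ have the shape {\rm(3)} with $\{F_\infty=0\}$ smooth, and assume $c':=\lct(F')<1$. Then the threshold of $F$ at $P$ is at most $\Phi(c')$.}

\pf Let $G:=\{x_1=0\}\subset\PP^{n-1}$. We construct a valuation $u$ on $\PP^{n-1}$ with
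$$u(x_1)=1,\qquad u(F_\infty)\ges1,\qquad A(u)=1+c'.$$
If $n=2$, then $F'=0$, and we take the order of vanishing at the point $G$. If $n\ges3$, choose a valuation $u'$ on $G$ with $u'(F')=1$ and $A(u')=c'$. For a suitable $i\ges2$, the chart $\{x_i\ne0\}$ meets its center. This chart is the product of a chart of $G$ and a line with coordinate $x_1/x_i$. We let $u$ be the monomial extension of $u'$ giving the value $1$ to that coordinate.

For $v:=v_{d-2,u}$ we have
$$v(x_1^{d-1})=(d-1)^2,\qquad v(F_\infty)\ges d(d-2)+1=(d-1)^2.$$
Since $A(v)=n(d-2)+1+c'$ by (1.4.3), the assertion follows. \hfill$\square$

\hd{Remark 2.1.} Let the singular locus of $X$ have any dimension $s\ges0$, and assume $d\ges\max(3,n-s+1)$. If $c:=\lct(F)<\la_\infty(n-s)$, then $c=\la_k(n-s)$ for some $k\les(n-s)/2$.

To prove this, take a component of the non-klt locus of $cX$. Its dimension $s'$ is at most $s$, since $c<1$. A general linear section of codimension $s'$ has an isolated non-klt point. By (d) we get $n-s'\les cd<n-s+1$, hence $s'=s$. This section therefore has isolated singularities and threshold $c$, and Theorem~1 applies to it.

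\hd{2.2. Proof of Theorem 2.}
Since $n\ges3$, the Picard group of $Y$ is generated by $H$, and every effective divisor is cut out by a hypersurface. In particular the hyperplane sections are prime divisors. Any $D$ in (7) is a convex combination of divisors $\frac1eZ$ with $Z\in|eH|$ prime. So it is enough to take the infimum over these.

Let $D=\frac1eZ$ with $e\ges2$, and let $P\in Z$. The tangent hyperplane section $T$ at $P$ has multiplicity at least $2$ there, and it meets $Z$ properly. Hence
$$2\mult_PD\les\mult_P(D\cdot T)\les\deg(D\cdot T)=d.$$
By Proposition~1.2 this implies
$$\lct_P(Y,D)\ges\frac nd+\frac1{nd}>\la_\infty(n).\leqno(2.2.1)$$
Thus only hyperplane sections can have threshold below $\la_\infty(n)$. By Remark~1.2, Theorem~1 applies to them. It follows that $\alpha(Y)<\la_\infty(n)$ if and only if some hyperplane section has a type at some point. In that case $\alpha(Y)=\la_k(n)$ for the smallest such type $k$. Every $k\les n/2$ occurs by the example below. \hfill$\square$

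\hd{2.3. Example.} For $0\les k\les n/2$, put
$$F_k:=\sum_{i=0}^{2k-1}x_ix_{i+1}^{d-1}+\sum_{i=2k+1}^nx_i^d.\leqno(2.3.1)$$
The vanishing of the partial derivatives gives successively $x_1=\dots=x_n=0$. So $X_k:=\{F_k=0\}$ is singular only at $P=(1:0:\dots:0)$. For $k\ges1$, the form $F_k'$ is $F_{k-1}$ in the variables $x_2,\dots,x_n$. Hence $F_k$ has type $k$ at $P$, and $\lct(F_k)=\la_k(n)$.

Assume now $n\ges3$, so that $d\ges4$. Let
$$Y:=\{F_k+zG=0\}\subset\PP^{n+1},\leqno(2.3.2)$$
where $z$ is a new coordinate and $G$ is a general form of degree $d-1$. Then $Y$ is smooth, by Bertini's theorem and because $G(P)\ne0$. Its tangent hyperplane section at $P$ is $X_k$.

We claim that the second fundamental form of $Y$ is nonzero at every point $Q\ne P$. If $z(Q)\ne0$, the $2$-jet of $F_k+zG$ at $Q$ can be prescribed arbitrarily. Passing through $Q$ with zero second fundamental form thus imposes $1+n(n+1)/2$ conditions on $G$, while $Q$ has only $n+1$ parameters.

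If $Q\in X_k\setminus\{P\}$, work in an affine chart and fix $G(Q)$. This fixes the tangent space $T_QY$, and $\ddd z$ does not vanish on it. The second fundamental form is the sum of a fixed quadratic form and $\ddd z\cdot\ddd G|_{T_QY}$, where $\ddd G|_{T_QY}$ is arbitrary. Its vanishing imposes at least $n$ conditions, while $Q$ has $n-1$ parameters. This proves the claim.

A hyperplane section which has a type at $Q$ has multiplicity at least $d-1\ges3$ there, so the second fundamental form vanishes at $Q$. By the claim, $X_k$ is the only such section. Therefore $\alpha(Y)=\la_k(n)$.

\end{document}
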